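\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[cmtip,arrow,matrix]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Mb}{\overline{\mathrm{M}}}
\newcommand{\Mzv}{\overline{\mathrm{M}}_{0,7}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\git}{/\!/}

\begin{document}

\title[Symmetric models of $\Mzv$]{A short proof of the classification of symmetric models of $\Mzv$}
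\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moon's classification of the projective models of $\Mzv$ defined by symmetric effective divisors. Two weighted graphs and one vanishing lemma determine the moving parts of the relevant linear systems. Both flips and the last divisorial contraction are read off from these moving parts, with no computer calculation and no existence theorem from the minimal model program.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of Moon's theorem on \textbf{Mori's program} for $X := \Mzv$, the moduli space of stable rational curves with seven marked points. For an effective divisor $D$, the problem is to identify the model
\[
	X(D) := \mathrm{Proj} \bigoplus_{m \ge 0} H^{0}(X, mD)
\]
and to describe how it changes with $D$.

Hu and Keel showed that a Mori dream space has only finitely many such models (\cite{HK00}). According to a recent preprint of Braun, $X$ is not a Mori dream space (\cite{Bra26}). The \textbf{symmetric}, that is, $S_{7}$-invariant, divisors behave much better. Their effective cone is spanned by the two boundary divisors $B_{2}$ and $B_{3}$ (\cite[Theorem 1.3]{KM96}). Moon found all of their models in \cite{Moo17}, after treating six points in \cite{Moo15}.

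\subsection{The main result}

For a rational number $a > 0$, set
\[
	D_{a} := \frac{a}{3}B_{2} + B_{3}.
\]
Every nonzero symmetric effective class is a positive multiple of $B_{2}$, of $B_{3}$, or of some $D_{a}$. We write $B_{2}^{r}$ for the set of points lying on at least $r$ components of $B_{2}$.

\begin{theorem}[{\cite[Theorem 1.1]{Moo17}}]\label{thm:main}
The symmetric effective divisors on $X$ have the following models.
\begin{enumerate}
\item For $1 < a < 3$, $X(D_{a}) \cong X$.
\item For $0 < a \le 1$, $X(D_{a})$ is Hassett's space $\Mb_{0,(1/3, \dots, 1/3)}$.
\item $X(D_{3})$ is the Veronese quotient $V_{A}^{3}$ with $A = (4/7, \dots, 4/7)$.
\item For $3 < a < 4$, $X(D_{a})$ is a variety $\Mzv^{3}$ independent of $a$. It is the $D_{a}$-flip of $X \to V_{A}^{3}$, with flipping locus $B_{2}^{3}$.
\item There is a small contraction $\Mzv^{3} \to X(D_{4})$.
\item For $4 < a < 5$, $X(D_{a})$ is a variety $\Mzv^{2}$ independent of $a$. It is the $D_{a}$-flip of $\Mzv^{3} \to X(D_{4})$, with flipping locus the proper transform of $B_{2}^{2}$.
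\item For $a \ge 5$, $X(D_{a})$ is a variety $\Mzv^{1}$ independent of $a$. There is a divisorial contraction $\Mzv^{2} \to \Mzv^{1}$ whose exceptional locus is the proper transform of $B_{2}$.
\item $X(B_{2})$ and $X(B_{3})$ are points.
\end{enumerate}
\end{theorem}

Moon writes the walls in terms of $K_{X} = -\frac{1}{3}B_{2}$ and $\psi = \frac{5}{3}B_{2} + 2B_{3}$. The dictionary is
\[
	K_{X} + \tfrac{1}{3}\psi = \tfrac{2}{3}D_{1}, \quad
	\psi - K_{X} = 2D_{3}, \quad
	\psi - 3K_{X} = 2D_{4}, \quad
	\psi - 5K_{X} = 2D_{5}.
\]

The spaces in Items (1)--(3) were known earlier (\cite{Has03, Gia13, GJM13}), and the substance of the theorem is in Items (4)--(7). The only previous proof we know of is Moon's. It bounds the base loci by three boundary expressions found by computer. It then builds the flips from a sequence of blow-ups and blow-downs, following normal bundles through each step. The last blow-down is made among algebraic spaces, and projectivity is recovered by an intersection computation on the resulting singular space. The divisorial contraction relies on $\Mb_{0,6}$ being a Mori dream space.

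\subsection{The method}

We replace all of these steps by a computation of base ideals. Test curves force every section of $mD_{a}$ into certain monomial ideals (Lemma \ref{lem:vanishing}), and two weighted graphs supply sections that vanish no more than they must (Lemma \ref{lem:graphs}). After two blow-ups of $X$, the moving part of $D_{a}$ is therefore semi-ample, and it is an affine function of $a$ on $[3,4]$ and on $[4,5]$. All the new models are images of this one variety, so they are projective from the outset.

Several ingredients are borrowed. The test curves and the first blow-up appear in \cite{Moo17}, and the ideal we blow up next was suggested by a normal bundle computed there. Weighted graphs were used to study nef divisors on $\Mb_{0,n}$ by Fedorchuk (\cite{Fed13, Fed14}) and by Moon and Swinarski (\cite{MS16}); see also \cite{CG26}. Reading models off from moving parts on a common resolution is a standard idea (\cite{HK00, ELMNP06}). Our contribution is the pair of graphs and the observation that they determine these moving parts exactly.

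Moon's construction also gives local descriptions of the flipped varieties, and his paper has a second theorem on a moduli interpretation of $\Mzv^{3}$. Neither is part of Theorem \ref{thm:main}, and we do not reprove them (see Remark \ref{rem:modular}).

\subsection{Organization and conventions}

Section \ref{sec:prelim} collects facts on divisors and curves and settles Items (1)--(3). Section \ref{sec:base} computes the moving parts, and Section \ref{sec:models} deduces the rest of the theorem.

The ground field is $\CC$. Divisors have rational coefficients, $m$ denotes a sufficiently divisible positive integer, and $\bB(D)$ is the stable base locus of $D$. Let $Z \to Z_{0}$ be a small contraction for which $-D$ is relatively ample. Its \textbf{$D$-flip} is a small contraction $Z^{+} \to Z_{0}$, with $Z^{+}$ normal, for which the transform of $D$ is $\QQ$-Cartier and relatively ample. The \textbf{flipping locus} is the exceptional locus of $Z \to Z_{0}$.

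\section{Divisors and test curves on $\Mzv$}\label{sec:prelim}

\subsection{Boundary divisors}

We refer to \cite{Kee92, KM96} for the basic geometry of $X$. The letters $I, J$ denote two-element subsets of $\{1, \dots, 7\}$, and $T$ denotes a three-element subset. Thus $B_{2} = \sum B_{I}$ and $B_{3} = \sum B_{T}$, and $B_{2} + B_{3}$ has simple normal crossings. Two distinct divisors $B_{I}$, $B_{J}$ meet exactly when $I \cap J = \emptyset$, and $B_{I}$ meets $B_{T}$ exactly when $I \subset T$ or $I \cap T = \emptyset$. In particular $B_{2}^{4}$ is empty and $B_{2}^{3}$ is a disjoint union of smooth curves. Numerical and $\QQ$-linear equivalence agree on $X$.

The next lemma is a special case of \cite[Lemma 2.1]{Fed13}.

\begin{lemma}\label{lem:weights}
Put rational weights $w_{ij}$ on the edges of the complete graph on $\{1, \dots, 7\}$, with total weight $2a$ at every vertex. Set $w(T) := \sum_{I \subset T} w_{I}$. Then
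\[
	\Delta_{w} := \sum_{I} w_{I}B_{I} + \sum_{T}\big(w(T) - a + 1\big)B_{T} \sim_{\QQ} D_{a}.
\]
\end{lemma}

\begin{proof}
The integers $u_{ij} := m(w_{ij} - a/3)$ sum to zero at every vertex. So the function $g := \prod_{i<j}(z_{i} - z_{j})^{u_{ij}}$ of the marked points is $\mathrm{PGL}_{2}$-invariant and defines a unit on $\mathrm{M}_{0,7}$. Multiplying the $z_{i}$ with $i \in U$ by a parameter $t \to 0$ gives an arc transverse to the boundary divisor $B_{U}$, so $g$ has order $\sum_{I \subset U}u_{I}$ along $B_{U}$. Hence $\mathrm{div}(g) = m(\Delta_{w} - D_{a})$.
\end{proof}

\subsection{Test curves}

\begin{definition}\label{def:curves}
Let $r \in \{1,2,3\}$ and let $I_{1}, \dots, I_{r}$ be disjoint pairs. Set
\[
	S := B_{I_{1}} \cap \dots \cap B_{I_{r}} \cong \Mb_{0,7-r},
\]
and let $p_{j}$ be the point at which the tail carrying $I_{j}$ is attached. We denote by $\Gamma_{r}$ a general fiber of the map $S \to \Mb_{0,6-r}$ forgetting $p_{1}$.
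\end{definition}

As the pairs and the fiber vary, the curves $\Gamma_{r}$ cover a dense subset of $B_{2}^{r}$.

\begin{lemma}\label{lem:curves}
The curve $\Gamma_{r}$ is disjoint from $B_{2}^{r+1}$, and
\[
	B_{I_{1}} \cdot \Gamma_{r} = -(4-r), \qquad
	B_{I_{j}} \cdot \Gamma_{r} = -1 \ \ (j \ge 2), \qquad
	D_{a} \cdot \Gamma_{r} = 6 - r - a.
\]
\end{lemma}

\begin{proof}
Along $\Gamma_{r}$, the point $p_{1}$ moves on a line with $6-r$ fixed special points. Each collision splits off three or four of the seven markings, so it is a transverse intersection with $B_{3}$. There are no other degenerations. Hence $B_{3}\cdot\Gamma_{r} = 6-r$, and $\Gamma_{r}$ meets no component of $B_{2}$ other than the $B_{I_{j}}$. The restriction of $B_{I_{j}}$ to $S$ is $-\psi_{p_{j}}$. On $\Gamma_{r}$, the cotangent class $\psi_{p_{j}}$ has degree $-2 + (6-r)$ for $j = 1$ and degree $1$ otherwise. Thus $B_{2} \cdot \Gamma_{r} = -3$, and the last formula follows.
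\end{proof}

We also use the curve $F_{1,1,1,4} \subset B_{T}$ obtained by varying the cross-ratio on a tail with three markings. It has degree $3$ on $B_{2}$ and $-1$ on $B_{3}$, so $D_{a}\cdot F_{1,1,1,4} = a-1$.

\subsection{Weighted curves and the Veronese quotient}

Hassett's reduction map
\[
	\rho : X \to \Mb_{0,(1/3, \dots, 1/3)}
\]
is an $S_{7}$-equivariant birational morphism onto a smooth projective variety. It collapses tails with three markings, so it contracts $F_{1,1,1,4}$ and every component of $B_{3}$ (\cite[Theorems 2.1 and 4.1]{Has03}).

Let $V_{d,7} \subset (\PP^{d})^{7}$ be the closure of the set of configurations of distinct points on a rational normal curve. For $A = (4/7, \dots, 4/7)$, the linearization defining $V_{A}^{3}$ is trivial on the Chow factor, and $V_{A}^{3}$ is the symmetric quotient $V_{3,7}\git\SL_{4}$ (\cite[Section 1.5]{GJM13}). The natural map on $\mathrm{M}_{0,7}$ extends to an $S_{7}$-equivariant birational morphism
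\[
	\phi_{3} : X \to V_{A}^{3},
\]
which contracts $\Gamma_{3}$, the F-curve of type $(1,2,2,2)$ (\cite[Theorem 1.1 and Section 4.3]{Gia13}). The target is normal. Indeed, Gale duality identifies it with $V_{2,7}\git\SL_{3}$ (\cite[Section 1.3]{Gia13}), and $V_{2,7}$ is normal (\cite[Theorem 1.1]{CGMS18}).

\begin{proposition}\label{prop:nef}
The divisors $D_{1}$ and $D_{3}$ are semi-ample, $D_{a}$ is ample for $1<a<3$, and Items (1)--(3) of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
The pull-back by $\rho$ of an invariant ample class is symmetric and has degree zero on $F_{1,1,1,4}$, so it is a positive multiple of $D_{1}$. In the same way $\phi_{3}$ gives a positive multiple of $D_{3}$. The targets are normal, so they are $X(D_{1})$ and $X(D_{3})$. For $a \le 1$ we have $D_{a} = aD_{1} + (1-a)B_{3}$ with $B_{3}$ exceptional for $\rho$, so $X(D_{a}) \cong X(D_{1})$.

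An invariant ample class on $X$ is positive on $F_{1,1,1,4}$ and $\Gamma_{3}$, so it is a multiple of some $D_{b}$ with $1<b<3$. Adding nonnegative multiples of $D_{1}$ or $D_{3}$ shows that $D_{a}$ is ample for all $1<a<3$.
\end{proof}

\section{Base ideals and stable base loci}\label{sec:base}

\subsection{Forced vanishing}

\begin{lemma}\label{lem:vanishing}
With the notation of Definition \ref{def:curves}, let $x_{j}$ be a local equation of $B_{I_{j}}$ at a point of $S$. Near that point, every global section of $mD_{a}$ lies in the ideal generated by the monomials $x_{1}^{e_{1}}\cdots x_{r}^{e_{r}}$ with
\[
	(4-r)e_{1} + e_{2} + \dots + e_{r} \ge m(a - 6 + r).
\]
\end{lemma}

\begin{proof}
Call the left side the weight of $e$. Let $\cI_{d} \subset \cO_{X}$ be the sum of the ideals $\cO_{X}(-\sum e_{j}B_{I_{j}})$ over all $e$ of weight at least $d$. Then $\cI_{0} = \cO_{X}$. Since the $x_{j}$ are part of a coordinate system,
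\[
	\cI_{d}/\cI_{d+1} \cong \bigoplus_{e \text{ of weight } d} \cO_{S}\Big(-\sum_{j} e_{j}B_{I_{j}}\Big).
\]
After twisting by $mD_{a}$, each summand has degree $d - m(a-6+r)$ on $\Gamma_{r}$ by Lemma \ref{lem:curves}. If this number is negative, the summand has no nonzero section, because the curves $\Gamma_{r}$ cover a dense subset of $S$. Therefore $H^{0}(\cI_{d}(mD_{a})) = H^{0}(\cI_{d+1}(mD_{a}))$ for $0 \le d < m(a-6+r)$.
\end{proof}

\subsection{Two graphs}

\begin{lemma}\label{lem:graphs}
Let $r \in \{1,2\}$, let $I_{1}, \dots, I_{r}$ be disjoint pairs, and let $p \in B_{I_{1}} \cap \dots \cap B_{I_{r}}$. There is an effective divisor $\Delta \sim_{\QQ} D_{6-r}$ which equals $B_{2} - \sum_{j} B_{I_{j}}$ in a neighborhood of $p$.
\end{lemma}

\begin{proof}
Let $r = 2$, with $I_{1} = \{1,2\}$ and $I_{2} = \{3,4\}$. For $i \le 4 < k < l$, put
\[
	w_{12} = w_{34} = 0, \quad w_{13} = w_{14} = w_{23} = w_{24} = \tfrac{7}{4}, \quad
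	w_{ik} = \tfrac{3}{2}, \quad w_{kl} = 1.
\]
Every vertex has total weight $8$, so $\Delta_{w} \sim_{\QQ} D_{4}$, and $B_{T}$ has coefficient $w(T) - 3$. The divisors $B_{T}$ meeting $B_{12} \cap B_{34}$ are those with $T = \{1,2,k\}$, $\{3,4,k\}$ or $\{5,6,7\}$, and these have $w(T) = 3$. Every other triple has weight $\frac{7}{2}$, $4$ or $\frac{19}{4}$. So $\Delta_{w}$ is effective. Near $B_{12}\cap B_{34}$, both $\Delta_{w}$ and $B_{2} - B_{12} - B_{34}$ equal $B_{56} + B_{57} + B_{67}$.

Now let $r = 1$, with $I_{1} = \{1,2\}$, and set $R := \{3, \dots, 7\}$. The other boundary divisors meeting $B_{12}$ are the $B_{12k}$ with $k \in R$, and the $B_{J}$ and $B_{R \setminus J}$ with $J \subset R$. Forgetting the markings $1$ and $2$ sends both $B_{J}$ and $B_{R \setminus J}$ into the boundary divisor of $\Mb_{0,5}$ indexed by $J$. Hence the pairs $J \subset R$ with $p \in B_{J} \cup B_{R\setminus J}$ are mutually disjoint. After relabeling, they are among $\{3,4\}$ and $\{5,6\}$, which are diagonals of the pentagon with consecutive vertices $3,5,4,6,7$. For $k \in R$ and $J \subset R$, put
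\[
	w_{12} = 0, \quad w_{1k} = w_{2k} = 2, \quad
	w_{J} = \begin{cases} 2, & J \text{ is a side of the pentagon},\\
	1, & J \text{ is a diagonal}.\end{cases}
\]
Every vertex has total weight $10$, so $\Delta_{w} \sim_{\QQ} D_{5}$, and $B_{T}$ has coefficient $w(T) - 4$. The triples have weights
\[
	w(\{1,2,k\}) = 4, \quad w(\{1\} \cup J) = w(\{2\} \cup J) = 4 + w_{J}, \quad w(R \setminus J) = 3 + w_{J}.
\]
So $\Delta_{w}$ is effective, and $B_{12}$ and the $B_{12k}$ have coefficient $0$. When $J$ is a diagonal, $B_{J}$ has coefficient $1$ and $B_{R \setminus J}$ has coefficient $0$. This accounts for every boundary divisor through $p$.
\end{proof}

\subsection{Moving parts}

Let $\pi : Y \to X$ be the blow-up along $B_{2}^{3}$, with exceptional divisor $E$. The proper transform $\tB_{2} = \pi^{*}B_{2} - 3E$ has simple normal crossings, and no three of its components $\tB_{I}$ meet. Its double locus $\Sigma$ is the proper transform of $B_{2}^{2}$. Near a point of $\Sigma$, we write $x, y$ for local equations of the two components. The ideal sheaf
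\[
	\mathfrak{c} := \cO_{Y}(-\tB_{2}) + \cI_{\Sigma}^{3}
\]
is trivial away from $\Sigma$ and equals $(x^{3}, xy, y^{3})$ along $\Sigma$. Let $\mu : W \to Y$ be its normalized blow-up, and write $\mathfrak{c}\,\cO_{W} = \cO_{W}(-G)$. For $3 \le a \le 5$, define
\begin{equation}\label{eqn:L}
	L_{a} := \pi^{*}D_{a} - (a-3)E = \pi^{*}D_{3} + \frac{a-3}{3}\tB_{2}
\end{equation}
and
\[
	P_{a} := \begin{cases}\mu^{*}L_{a}, & 3 \le a \le 4,\\
	\mu^{*}L_{a} - \frac{a-4}{3}G, & 4 \le a \le 5.\end{cases}
\]

\begin{proposition}\label{prop:moving}
Let $3 \le a \le 5$.
\begin{enumerate}
\item The inclusions $H^{0}(W, mP_{a}) \subset H^{0}(Y, mL_{a}) \subset H^{0}(X, mD_{a})$ are equalities.
\item $L_{3}$ and $L_{4}$ are semi-ample, and $\bB(L_{5}) \subset \Sigma$.
\item $P_{a}$ is semi-ample.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:vanishing} with $r = 3$, a section $s$ of $mD_{a}$ vanishes to order at least $m(a-3)$ along $B_{2}^{3}$. So it is a section of $mL_{a}$, and we are done if $a \le 4$.

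Let $a > 4$ and $k := m(a-4)/3$. Apply Lemma \ref{lem:vanishing} with $r=2$, taking the two pairs in both orders. It shows that along $\Sigma \setminus E$, the section $s$ lies in the ideal
\[
	\big(x^{i}y^{j} \;:\; 2i + j \ge 3k \text{ and } i + 2j \ge 3k\big).
\]
In local coordinates this says that certain derivatives of $s$ vanish on $\Sigma$, so by density it holds along all of $\Sigma$. Consider one of these monomials, with $i \le j$ say. It is divisible by $(xy)^{k}$ if $i \ge k$, and by $(xy)^{i}(y^{3})^{k-i}$ if $i < k$. Thus $s$ lies in $\mathfrak{c}^{k}$, so it is a section of $m\mu^{*}L_{a} - kG = mP_{a}$.

(2) The divisor $L_{3} = \pi^{*}D_{3}$ is semi-ample, so $\bB(L_{5}) \subset \tB_{2}$ by \eqref{eqn:L}. Let $q \in \tB_{I_{1}} \cap \dots \cap \tB_{I_{r}}$ with $r \in \{1,2\}$, and take the divisor $\Delta$ of Lemma \ref{lem:graphs} for $p = \pi(q)$. Then $\pi^{*}\Delta - (3-r)E \sim_{\QQ} L_{6-r}$ is effective by (1). If $p \in B_{2}^{3}$, then near $p$ the divisor $\Delta$ has multiplicity exactly $3-r$ along $B_{2}^{3}$. So in all cases
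\begin{equation}\label{eqn:local}
	\pi^{*}\Delta - (3-r)E = \tB_{2} - \sum_{j}\tB_{I_{j}} \quad \text{near } q.
\end{equation}
For $r = 1$ and $q \notin \Sigma$ the right side misses $q$, so $\bB(L_{5}) \subset \Sigma$. Since $2L_{4} = L_{3} + L_{5}$, also $\bB(L_{4}) \subset \Sigma$. For $r = 2$ the right side always misses $q$, so $\bB(L_{4})$ is empty.

(3) As $P_{a}$ is affine in $a$ on $[3,4]$ and on $[4,5]$, only $P_{5}$ remains. By (1) and (2), $\bB(P_{5})$ lies over $\Sigma$. Fix $q \in \Sigma$. For sufficiently divisible $k$, the divisor $3kL_{5}$ has global sections which near $q$ are unit multiples of
\[
	(x^{3})^{k}, \qquad (y^{3})^{k}, \qquad (xy)^{k}.
\]
The first two come from \eqref{eqn:local} with $r = 1$, applied to each component of $\tB_{2}$ through $q$. The third exists because $3L_{5} = 3L_{4} + \tB_{2}$ and $L_{4}$ is semi-ample. By (1), all three define sections of $3kP_{5} = 3k\mu^{*}L_{5} - kG$. At any point of $\mu^{-1}(q)$, one of $x^{3}$, $y^{3}$, $xy$ is a local equation of $G$, and the corresponding section of $3kP_{5}$ does not vanish there.
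\end{proof}

\begin{corollary}\label{cor:base}
For $r \in \{1,2,3\}$ and $6-r < a \le 7-r$, we have $\bB(D_{a}) = B_{2}^{r}$.
\end{corollary}

\begin{proof}
Since $D_{a}\cdot \Gamma_{r} < 0$, we have $B_{2}^{r} \subset \bB(D_{a})$. As $D_{3}$ is semi-ample, it suffices to prove the other inclusion for $a = 7-r$. For $r = 1$, use $D_{6} = D_{3} + B_{2}$. For $r = 2, 3$, use Proposition \ref{prop:moving}(2) and the fact that $\pi$ is an isomorphism over $X \setminus B_{2}^{3}$.
\end{proof}

\section{The symmetric models of $\Mzv$}\label{sec:models}

\subsection{Construction of the models}

Let $3 \le a \le 5$. By Proposition \ref{prop:moving}, $X(D_{a})$ is the model of the semi-ample divisor $P_{a}$. It is therefore a normal projective variety, and there is a morphism $f_{a} : W \to X(D_{a})$ with connected fibers such that $P_{a} \sim_{\QQ} f_{a}^{*}H_{a}$ for an ample divisor $H_{a}$.

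For $3<a<4$, $P_{a}$ is a positive combination of the nef divisors $P_{3}$ and $P_{4}$. So $f_{a}$ contracts exactly the curves contracted by both $f_{3}$ and $f_{4}$. By the rigidity lemma (\cite[Proposition 1.14]{Deb01}), $f_{a}$ is independent of $a \in (3,4)$, and $f_{3}$ and $f_{4}$ factor through it. Call its target $\Mzv^{3}$. The interval $(4,5)$ gives $\Mzv^{2}$ in the same way. Setting $\Mzv^{4} := X$ and $\Mzv^{1} := X(D_{5})$, we obtain the following morphisms.
\[
	\xymatrix@C=14pt{\Mzv^{4} \ar[rd]_{\phi_{3}} && \Mzv^{3} \ar[ld]^{\phi_{3}^{+}} \ar[rd]_{\phi_{2}}
	&& \Mzv^{2} \ar[ld]^{\phi_{2}^{+}} \ar[rd]_{\phi_{1}} \\
	& X(D_{3}) && X(D_{4}) && \Mzv^{1}}
\]

\begin{lemma}\label{lem:small}
Let $3 \le a \le 5$.
\begin{enumerate}
\item If $r \in \{1,2,3\}$ and $a < 7-r$, then $X \dashrightarrow X(D_{a})$ is an open immersion on $X \setminus B_{2}^{r}$. In particular, $f_{a}$ is birational.
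\item $f_{a}$ contracts every divisor that is exceptional for $W \to X$.
\end{enumerate}
Consequently $X \dashrightarrow X(D_{a})$ is an isomorphism in codimension one for $a < 5$.
\end{lemma}

\begin{proof}
(1) The divisor $D_{a}$ is a positive combination of the ample divisor $D_{2}$ and of $D_{7-r}$. By Corollary \ref{cor:base}, $|mD_{a}|$ therefore embeds $X \setminus B_{2}^{r}$.

(2) The exceptional divisors of $W \to X$ are the components of the effective Cartier divisor $N := \mu^{*}E + G$. We have
\[
	H^{0}(W, mP_{a}) \subset H^{0}(W, mP_{a} + N) \subset H^{0}(X, mD_{a}),
\]
and the outer terms agree. So the inclusion $\cO_{X(D_{a})} \to f_{a*}\cO_{W}(N)$ becomes bijective on global sections after twisting by $mH_{a}$. For large $m$ both twists are globally generated, so the inclusion is an isomorphism. Since $f_{a}$ is an isomorphism over the generic point of every prime divisor of $X(D_{a})$, no component of $N$ maps onto a divisor.
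\end{proof}

We keep the notation $D_{a}$ and $B_{2}$ for the transforms of these divisors on $\Mzv^{3}$ and $\Mzv^{2}$. By Lemma \ref{lem:small}(2), the push-forward of $P_{a}$ to either variety is $D_{a}$. Hence $D_{a}$ is ample on $\Mzv^{3}$ for $3<a<4$, and on $\Mzv^{2}$ for $4<a<5$. By linearity, $B_{2}$ and all the $D_{a}$ are $\QQ$-Cartier on both. Likewise, $D_{6-r}$ on $\Mzv^{r+1}$ is the pull-back by $\phi_{r}$ of the ample divisor $H_{6-r}$.

\subsection{The flips and the divisorial contraction}

\begin{proposition}\label{prop:exceptional}
Let $r \in \{1,2,3\}$. The divisor $-D_{a}$ is $\phi_{r}$-ample for all $a > 6-r$, and the exceptional locus of $\phi_{r}$ is the proper transform of $B_{2}^{r}$ in $\Mzv^{r+1}$.
\end{proposition}

\begin{proof}
Put $c := 6-r$. On $\Mzv^{r+1}$, the divisor $D_{c - 1/2}$ is ample and $D_{c}$ is a pull-back by $\phi_{r}$. So the first claim follows from
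\[
	-D_{a} = 2(a-c)D_{c-1/2} - \big(2(a-c)+1\big)D_{c}.
\]

The curves $\Gamma_{r}$ lie in $X \setminus B_{2}^{r+1}$, which is open in $\Mzv^{r+1}$ by Lemma \ref{lem:small}(1). They have degree zero on $D_{c}$, so $\phi_{r}$ contracts them. Thus the exceptional locus contains the proper transform of $B_{2}^{r}$.

Conversely, the target of $\phi_{r}$ is normal, so the exceptional locus is the union of the contracted curves. These are negative on $D_{c+1}$ by the first claim. It remains to see that the stable base locus of $D_{c+1}$ on $\Mzv^{r+1}$ lies in the proper transform of $B_{2}^{r}$.

For $r = 3$, this is Corollary \ref{cor:base}. For $r = 1$, it holds because $D_{6} = D_{5} + \frac{1}{3}B_{2}$ and $D_{5}$ is semi-ample on $\Mzv^{2}$. For $r = 2$, note that the semi-ample divisors $L_{a}$ with $3<a<4$ define a birational morphism $h : Y \to \Mzv^{3}$ with $h^{*}D_{a} \sim_{\QQ} L_{a}$. Both sides are affine in $a$, so $h^{*}D_{5} \sim_{\QQ} L_{5}$. By Proposition \ref{prop:moving}(2), the stable base locus of $D_{5}$ on $\Mzv^{3}$ lies in $h(\Sigma)$, which is the proper transform of $B_{2}^{2}$.
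\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Items (1)--(3) are in Proposition \ref{prop:nef}.

Let $r \in \{2,3\}$ and $6-r < a < 7-r$. The morphisms $\phi_{r}$ and $\phi_{r}^{+}$ are small by Lemma \ref{lem:small}, and $D_{a}$ is ample on $\Mzv^{r} = X(D_{a})$. By Proposition \ref{prop:exceptional}, $\phi_{r}^{+}$ is the $D_{a}$-flip of $\phi_{r}$, with the stated flipping locus. This proves Items (4)--(6).

The same proposition shows that the exceptional locus of $\phi_{1}$ is the proper transform of $B_{2}$. For $a > 5$, Lemma \ref{lem:vanishing} with $r = 1$ says that every member of $|mD_{a}|$ contains $\frac{m(a-5)}{3}B_{2} = mD_{a} - mD_{5}$. Hence $X(D_{a}) \cong X(D_{5})$, which proves Item (7).

Finally, $B_{3}$ is exceptional for $\rho$, and $B_{2}$ is exceptional for $\phi_{1}$ on the small modification $\Mzv^{2}$ of $X$. So $h^{0}(X, mB_{2}) = h^{0}(X, mB_{3}) = 1$, which is Item (8).
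\end{proof}

\begin{remark}\label{rem:modular}
The second theorem of \cite{Moo17} identifies $\Mzv^{3}$, over $V_{A}^{3}$, with a quotient $J^{s}/\SL_{4}$ of an incidence space of unramified stable maps. We note a difficulty with the definition in Section 6 of the arXiv version. Three concurrent lines spanning $\PP^{3}$ and carrying $2$, $2$ and $3$ general points form a stable configuration, and such configurations sweep out curves in $V_{A}^{3}$. Over each configuration, $J^{s}$ contains a two-dimensional family of ghost cubics. So $J^{s}/\SL_{4} \to V_{A}^{3}$ appears to contract a divisor, whereas $\phi_{3}^{+}$ is small. This has no bearing on Theorem \ref{thm:main}.
\end{remark}

\end{document}
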